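\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textbf{Convergence of Schr\"odinger means along tangential curves at the critical regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $n\ge2$, and let $\gamma(x,t)$ be bi-Lipschitz in $x$ and $\alpha$-H\"older in $t$, with $\alpha>1/2$ and $\gamma(x,0)=x$. We prove that $e^{it\Delta}f(\gamma(x,t))\to f(x)$ almost everywhere for every $f$ in the critical space $H^{n/(2(n+1))}(\R^n)$. We also find the exact range of Sobolev exponents, endpoint included, for curves with any power order of tangency at $t=0$, and a sharp rate of convergence. The proof transfers, with no loss, a recent estimate of OpenAI for vertical lines. Convergence in the critical space fails for every modulus of continuity of larger order than $\sqrt t$, and for every infinite compact set of directions. Finally, we identify the threshold for a regular set of directions with that of the fractal maximal problem. It equals $\beta/2$ for every compact set of upper Minkowski dimension $\beta\ge n/2$.

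\tableofcontents

\section{Introduction}

Throughout the paper $n\ge2$. The free Schr\"odinger equation with datum $f$ is solved by
\[
e^{it\Delta}f(x)=(2\pi)^{-n}\int_{\R^n}e^{i(x\cdot\xi-t|\xi|^2)}\hat f(\xi)\,d\xi .
\]
Carleson asked for which $s$ this tends to $f(x)$ almost everywhere as $t\to0^+$, for all $f\in H^s(\R^n)$. Put
\[
s_n=\frac{n}{2(n+1)} .
\]
Bourgain \cite{B} showed that $s\ge s_n$ is necessary. Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} showed that $s>s_n$ is sufficient. The case $s=s_n$ is settled affirmatively in two recent preprints of OpenAI \cite{O1,O2}.

We study what happens when $(x,0)$ is approached along a curve $(\gamma(x,t),t)$, which may be tangent to the hyperplane $t=0$, or along a family of such curves. These questions go back to Lee--Rogers \cite{LR} and Cho--Lee--Vargas \cite{CLV}, and were pursued by Li--Wang \cite{LW}. We treat four of them:

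\textbf{(A)} convergence along tangential curves at the critical regularity;

\textbf{(B)} approaches along which convergence in $H^{s_n}$ fails;

\textbf{(C)} the sharp rate of convergence;

\textbf{(D)} the threshold for a restricted family of curves.

\subsection{Convergence along tangential curves at the critical regularity}

Let $0<\alpha,\kappa\le1$. We consider maps $\gamma:\R^n\times[0,1]\to\R^n$ with $\gamma(x,0)=x$ and
\begin{gather}
C_1^{-1}|x-y|\le|\gamma(x,t)-\gamma(y,t)|\le C_1|x-y|,\label{H1}\\
|\gamma(x,t)-\gamma(x,t')|\le C_2|t^\kappa-t'^\kappa|^\alpha.\label{H2}
\end{gather}
For $\kappa=1$ these are the $\alpha$-H\"older curves. For $\alpha=1$ they include the model curves $x+(t^{\kappa_1},\dots,t^{\kappa_n})$ with $\min_j\kappa_j=\kappa$.

For H\"older curves with $\alpha\ge1/2$, Li--Wang \cite{LW} obtained convergence in the plane for $s>3/8$. Cao--Miao \cite{CM} lowered this to $s>1/3$, and Minguill\'on \cite{M1} reached $s>s_n$ in every dimension. Minguill\'on--Soria--Vargas \cite{MSV} found the threshold $\max\{s_n,1/2-\kappa\}$ for the model curves. These arguments lose an $\varepsilon$ of regularity, and so does the comparison between $C^1$ curves and vertical lines in \cite{LR}.

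We remove that loss. Our one deep input is the frequency-localized estimate from which the endpoint theorem for vertical lines is derived.

\begin{theorem}[\cite{O1} for $n=2$, \cite{O2} for $n\ge3$]\label{OA}
There is $p_0>2$ such that, for $N\ge1$ and $\supp\hat f\subset\{|\xi|\sim N\}$,
\[
\Bigl\|\sup_{0<t<1/N}|e^{it\Delta}f|\Bigr\|_{L^{p_0,\infty}(B(0,1))}\lesssim N^{s_n}\|f\|_{2}.
\]
\end{theorem}

Let $f=\sum_Nf_N$, $N=1,2,4,\dots$, be a Littlewood--Paley decomposition, with $\supp\hat f_1\subset B(0,2)$ and $\supp\hat f_N\subset\{N/2\le|\xi|\le2N\}$ otherwise. Put $u_N=e^{it\Delta}f_N$. The value of $e^{it\Delta}f$ at a point means the sum of the series $\sum_Nu_N$ there. Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha(1+\kappa)>1$, and put
\[
s'=\frac1{2\alpha}-\kappa,\qquad s^*=\max\{s_n,s'\}.
\]

(1) If $\gamma$ satisfies \eqref{H1} and \eqref{H2}, then on every unit ball $B$
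\begin{equation}\label{maximal}
\Bigl\|\sup_{0\le t<1}\sum_N|u_N(\gamma(x,t),t)|\Bigr\|_{L^2(B)}\lesssim\|f\|_{H^{s^*}} .
\end{equation}
Consequently $e^{it\Delta}f(\gamma(x,t))\to f(x)$ almost everywhere as $t\to0^+$, for every $f\in H^{s^*}(\R^n)$.

(2) If $s'<s_n$, there is $q>2$ such that the same maximal function is bounded in $L^q(B)$ by $C\bigl(\sum_N(N^{s_n}\|f_N\|_2)^q\bigr)^{1/q}$. Convergence then holds on the Besov space $B^{s_n}_{2,q}$, which is larger than $H^{s_n}$.

(3) If $s<s^*$, convergence fails for some such $\gamma$ and some $f\in H^s(\R^n)$.
\end{theorem}

Thus, for $\alpha>1/2$, convergence along all $\alpha$-H\"older curves holds \emph{if and only if $s\ge s_n$}. Along the model curves it holds at the threshold of \cite{MSV} itself. Even for $\gamma(x,t)=x$, the estimates (1) and (2) strengthen the $L^1$ maximal bound stated in \cite{O1,O2}.

The new step is a projection inequality. By Galilean invariance, Theorem \ref{OA} controls the solution along lines of any small slope $v$. Averaging over $v$ with respect to Lebesgue measure gives control along curves, but loses a logarithm. We average with respect to $|v|^{-n}dv$ over many scales of slopes instead. The normalization of this measure cancels the logarithm (Lemma \ref{proj}). To sum the frequencies we use the tree of heavy and light time intervals from \cite{O1}, grouping the light intervals by mass.

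\subsection{Failure of convergence at the critical regularity}

The H\"older exponent $1/2$ cannot be lowered, even by a logarithm. Nor can one curve be replaced by infinitely many lines, however sparse.

\begin{theorem}\label{fail}
(1) Let $\omega$ be nondecreasing, with $\omega(h)/\sqrt h\to\infty$ as $h\to0^+$. There is a function $\phi$, with $\phi(0)=0$ and $|\phi(t)-\phi(t')|\le\omega(|t-t'|)$, such that almost everywhere convergence along $x+\phi(t)e_n$ fails for some $f\in H^{s_n}$.

(2) Let $\Theta\subset\R^n$ be compact and nonempty. Then
\begin{equation}\label{nontang}
\lim_{t\to0^+}\sup_{\theta\in\Theta}|e^{it\Delta}f(x+t\theta)-f(x)|=0\quad\text{a.e.}
\end{equation}
holds for all $f\in H^{s_n}$ if and only if $\Theta$ is finite.
\end{theorem}

We do not settle the endpoint for arbitrary $1/2$-H\"older curves, although curves such as $x+\sqrt t\,e_1$ are covered by taking $\alpha=1$ and $\kappa=1/2$. The general case would follow from Lemma \ref{weighted} with $\Lambda=2$ and no logarithm. The argument of \cite{O1} is carried out with measures satisfying a ball condition, so it may well give this, but we use only Theorem \ref{OA}. We also do not determine the best $q$ in Theorem \ref{main}.

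\subsection{Sharp convergence rate}

The general theorem of \cite{LW} turns $\delta$ derivatives beyond the convergence range into the rate $o(t^{\delta/2})$. For the Schr\"odinger equation the true exponent is twice as large when $\delta<s_n$.

\begin{theorem}\label{rate}
Let $\gamma$ satisfy \eqref{H1} and \eqref{H2} with $\kappa=1$ and $\alpha>1/2$. Let $0\le\delta<s_n$. For every $f\in H^{s_n+\delta}(\R^n)$,
\[
e^{it\Delta}f(\gamma(x,t))-f(x)=o(t^\delta)\quad\text{a.e. as }t\to0^+ .
\]
For $\gamma(x,t)=x$ this fails in $H^s$ whenever $s<s_n+\delta$.
\end{theorem}

\subsection{Convergence along a restricted family of curves}

Let $\Theta\subset\R^n$ be compact and nonempty, with upper Minkowski dimension $\beta$. Let $s(\Theta)$ be the infimum of those $s$ for which \eqref{nontang} holds on $H^s$. Sj\"ogren--Sj\"olin \cite{SS} showed that $s(\Theta)=n/2$ for a ball. Sufficient conditions in terms of $\beta$ are given in \cite{CLV,LW} on the line and in \cite{LWY,M2} in higher dimensions. For $n-1<\beta\le n$, the condition in \cite{M2} is $s>\min\{\frac\beta2+\frac1{2(n+1)},\frac n2\}$. The question of necessary conditions for intermediate $\beta$ is raised in \cite{LW}.

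We relate $s(\Theta)$ to the maximal estimate that governs the dimension of divergence sets. For $0\le m\le n$, let $S(m)$ be the infimum of those $s$ for which
\[
\int\sup_{0<t<1}|e^{it\Delta}f|^2\,d\nu\lesssim\|f\|_{H^s}^2
\]
holds uniformly over Schwartz functions $f$ and measures $\nu$ on $B(0,1)$ with $\nu(B(x,r))\le r^m$ for all $x$ and $r$.

\begin{theorem}\label{family}
We have
\[
\max\{\beta/2,\ S(n-\dim_H\Theta)\}\le s(\Theta)\le S(n-\beta).
\]
In particular $s(\Theta)=S(n-\beta)$ if $\dim_H\Theta=\beta$. The upper bound holds for every family $\gamma(x,t,\theta)$ with $\gamma(x,0,\theta)=x$ that satisfies \eqref{H1} uniformly in $\theta$ and
\[
|\gamma(x,t,\theta)-\gamma(x,t',\theta')|\lesssim|t-t'|^{1/2}+|\theta-\theta'| .
\]
\end{theorem}

This theorem does not depend on Theorem \ref{OA}. It is known that $S(m)\le(n-m)/2$ for $m\le n/2$ \cite{BBCR}, and that $S(m)\le s_n(n+1-m)$ for all $m$ \cite{DZ}. Since $S$ is nonincreasing, we obtain the following.

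\begin{corollary}
If $\beta\ge n/2$, then $s(\Theta)=\beta/2$. If $\beta<n/2$, then $s(\Theta)\le\min\{n/4,\ (1+\beta)s_n\}$.
\end{corollary}

We do not compute $S(m)$ for $n/2<m<n$. By Theorem \ref{family}, the lower bounds for it in \cite{LuR,EP} become necessary conditions for \eqref{nontang}.

\medskip
\noindent\textbf{Conventions.} Implied constants may depend on $n$, on the fixed exponents, and on the constants in the hypotheses. The letter $c$ denotes small positive constants. For a measure $\mu$ on $\R^n\times\R$ and an interval $J$, we write $\mu_J$ for its restriction to $\R^n\times J$ and $\|\mu_J\|$ for the mass of this restriction. We put $\pi_v(x,t)=x-tv$. Galilean invariance says that
\begin{equation}\label{gal}
|e^{it\Delta}g(x+tv)|=|e^{it\Delta}(e^{-iv\cdot(\cdot)/2}g)(x)| .
\end{equation}
If $\supp\hat h\subset B(0,CN)$, then $h$ is reproduced by a Schwartz kernel at scale $1/N$. Hence
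\begin{equation}\label{lc}
\sup_{|y|\le C/N}|h(x+y)|\lesssim|h|*w_N(x),\qquad w_N(x)=N^n(1+N|x|)^{-n-1}.
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Three lemmas}

The Cauchy--Schwarz step in the first lemma is the classical one from projection theory \cite{Ma}. The gain comes from the choice of $P$.

\begin{lemma}\label{proj}
Let $R,\Lambda\ge2$ and $L=1+\log R/\log\Lambda$. Let $\nu$ be a measure on $\R^n\times[0,R]$ such that
\[
\nu(B(y,r)\times I)\le Ar^n\qquad\text{whenever }r\ge1,\ |I|\le\Lambda r .
\]
Let $P$ be the probability measure proportional to $|v|^{-n}dv$ on $\{1/\Lambda\le|v|\le1\}$. Then, for every compact set $E$,
\[
\nu(E)\lesssim AL\int|\pi_vE+B(0,1)|\,dP(v).
\]
\end{lemma}

\begin{proof}
We claim that, for every $z\in\R^n\times[0,R]$,
\begin{equation}\label{potential}
\int P\{v:|\pi_vz-\pi_vz'|\le2\}\,d\nu(z')\lesssim AL .
\end{equation}
Write $z-z'=(a,b)$, and suppose that $|a-bv|\le2$ for some $v\in\supp P$.

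If $|a|\le4$, then $|b|\le6\Lambda$. These $z'$ have $\nu$-measure $O(A)$.

If $|a|>4$, then $|a|/2\le|b||v|\le2|a|$. Hence $|a|\le2R$ and $|b|\le2\Lambda|a|$. The admissible $v$ lie in a ball of radius $2/|b|$, on which the density of $P$ is $O((|b|/|a|)^n/\log\Lambda)$. So the probability in \eqref{potential} is $O(|a|^{-n}/\log\Lambda)$. For dyadic $r$, the $z'$ with $|a|\sim r$ and $|b|\lesssim\Lambda r$ have measure $O(Ar^n)$, and so contribute $O(A/\log\Lambda)$. There are $O(\log R)$ values of $r$. This proves \eqref{potential}.

Now let $h_v(y)=\nu\{z\in E:|\pi_vz-y|<1\}$. This function vanishes outside $\pi_vE+B(0,1)$, and $\int h_v\,dy\sim\nu(E)$. By \eqref{potential}, $\iint h_v^2\,dy\,dP\lesssim AL\nu(E)$. The Cauchy--Schwarz inequality in $(y,v)$ finishes the proof.
\end{proof}

Put $\sigma_q=s_n-n(\frac12-\frac1q)$. Fix $p\in(2,p_0)$ so close to $2$ that $\sigma:=\sigma_p>0$.

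\begin{lemma}\label{weighted}
Let $q\in\{2,p\}$, $N\ge1$ and $\Lambda\ge2$. Let $J$ be an interval, $R=\max\{2,N^2|J|\}$ and $L=1+\log R/\log\Lambda$. Suppose that
\begin{equation}\label{ball}
\mu(B(y,r/N)\times I)\le A(r/N)^n\quad\text{whenever }r\ge1,\ I\subset J,\ |I|\le\Lambda r/N^2 .
\end{equation}
If $\supp\hat g\subset B(0,4N)$, then
\[
\|e^{it\Delta}g\|_{L^q(\mu_J)}\lesssim(AL)^{1/q}(R/N)^{\sigma_q}N^{s_n}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
We first show that, if $\supp\hat g\subset B(0,5)$,
\begin{equation}\label{vertical}
\Bigl\|\sup_{0\le t\le R}|e^{it\Delta}g|\Bigr\|_{L^q(\R^n)}\lesssim R^{\sigma_q}\|g\|_2 .
\end{equation}
Sum Theorem \ref{OA} over the dyadic frequencies that are $O(R)$, and rescale. This gives \eqref{vertical} on each cube $Q$ of side $R$, for data with frequencies in $B(0,10)$. Let $\Pi$ be a smooth multiplier equal to $1$ on $B(0,5)$ and supported in $B(0,10)$. For $|t|\le R$ and $|x|\ge40R$, the kernel of $e^{it\Delta}\Pi$ is $O(|x|^{-n-1})$. So on $Q$ we may replace $g$ by $\Pi(g1_{CQ})$, with an error $O(|g|*w_1)$. Since $q\ge2$, summing over a tiling by such cubes and using Young's inequality gives \eqref{vertical}.

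By parabolic rescaling and translation in time, it suffices to prove the lemma for $N=1$ and $J\subset[0,R]$. Let $U=e^{it\Delta}g$. Apply Lemma \ref{proj} to compact subsets of $\{|U|>\lambda\}\cap(\R^n\times[0,R])$, and integrate in $\lambda$. We obtain
\[
\int|U|^q\,d\mu_J\lesssim AL\iint\sup_{0\le t\le R}\ \sup_{|h|\le1}|U(y+h+tv,t)|^q\,dy\,dP(v).
\]
The supremum in $h$ is removed by \eqref{lc}. By \eqref{gal} and \eqref{vertical}, the inner integral is then $O(R^{q\sigma_q}\|g\|_2^q)$ for every $|v|\le1$.
\end{proof}

The third lemma is a form of the usual time localization, as in \cite{LR,CLV}.

\begin{lemma}\label{time}
Fix a ball $B_0$ centred at the origin. For each dyadic interval $I\subset[0,1)$ of length $1/N$, there are $m_{N,I}\ge0$ and a function $g_{N,I}$ with frequencies in $B(0,4N)$ such that
\[
\|g_{N,I}\|_2\lesssim m_{N,I},\qquad
\sup_{B_0\times I}|u_N-e^{it\Delta}g_{N,I}|\lesssim m_{N,I},\qquad
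\sum_Im_{N,I}^2\lesssim\|f_N\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $m_{N,I}$ be the minimum of $\|(1+|x|)^{-1}u_N(\cdot,t)\|_2$ over $\bar I$, attained at $t_I$. The local smoothing estimate \cite{S,V} gives
\[
\int_0^1\|(1+|x|)^{-1}u_N(\cdot,t)\|_2^2\,dt\lesssim N^{-1}\|f_N\|_2^2,
\]
which proves the last assertion.

Let $\Pi_N$ be a smooth multiplier at scale $N$, equal to $1$ on $B(0,2N)$ and supported in $B(0,4N)$. Let $B^*$ be the $20$-neighbourhood of $B_0$, and put
\[
g_{N,I}=e^{-it_I\Delta}\Pi_N\bigl(1_{B^*}u_N(\cdot,t_I)\bigr).
\]
The first assertion is clear. For $|t|\le1/N$ and $|x|\ge20$, the kernel of $e^{it\Delta}\Pi_N$ is $O_M(N^n(N|x|)^{-M})$. The second assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Sufficiency}

We may take $B=B(0,1)$ and, by monotone convergence, assume that only finitely many $f_N$ occur. Let $t(x)\in[0,1)$ be measurable. Let $\mu$ be the image of Lebesgue measure on $B$ under $x\mapsto(\gamma(x,t(x)),t(x))$. It is supported in $B_0\times[0,1]$ for a fixed ball $B_0$. We must estimate $\sum_N|u_N|$ in $L^2(\mu)$, or $L^q(\mu)$, uniformly in $t(\cdot)$.

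For an interval $I$ with endpoints $a<b$, put $\ell(I)=b^\kappa-a^\kappa$. Then
\begin{equation}\label{growth}
\mu(B(y,r)\times I)\lesssim r^n\bigl(1+\ell(I)r^{-1/\alpha}\bigr).
\end{equation}
Indeed, cut $I$ into pieces with $\ell\le r^{1/\alpha}$. By \eqref{H1} and \eqref{H2}, the points $x$ that contribute to one piece form a set of diameter $O(r)$.

If $J\subset[T,1]$, then $\ell(I)\le T^{\kappa-1}|I|$ for $I\subset J$. Since $\alpha\le1$, it follows that \eqref{ball} holds on $J$ with
\begin{equation}\label{A}
A\lesssim1+\Lambda T^{\kappa-1}N^{1/\alpha-2}.
\end{equation}
Put
\[
\eta=1+\kappa-1/\alpha>0,\qquad T_N=N^{-1-\eta/2}.
\]
We split $u_N$ into $u_N^+=u_N1_{\{t\ge T_N\}}$ and $u_N^-=u_N1_{\{t<T_N\}}$.

\medskip
\noindent\textbf{Step 1: a single frequency.}
Take $T=T_N$ and $\Lambda=2N^{\eta/2}$ in \eqref{A}. Since $T_N^{\kappa-1}\le N^{1-\kappa+\eta/2}$ and $1/\alpha-2=\kappa-1-\eta$, we get $A\lesssim1$. If $|J|\le1/N$, then $R\le2N$, and so $L\lesssim1$ as well.

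Let $I$ be a dyadic interval of length $1/N$, and let $J\subset I$ be an interval with $|J|\ge N^{-2}$. Lemmas \ref{weighted} and \ref{time} give
\begin{equation}\label{single}
\|u_N^+\|_{L^p(\mu_J)}\lesssim(N|J|)^\sigma N^{s_n}m_{N,I}.
\end{equation}
The error in Lemma \ref{time} is absorbed because $\sigma\le s_n$.

\medskip
\noindent\textbf{Step 2: summation of the $u_N^+$.}
We show that, for $2\le q<p$,
\begin{equation}\label{plus}
\Bigl\|\sum_N|u_N^+|\Bigr\|_{L^q(\mu)}\lesssim\mathcal B_q:=\Bigl(\sum_N(N^{s_n}\|f_N\|_2)^q\Bigr)^{1/q}.
\end{equation}
Of the two halves of each half-open dyadic interval, call the one of larger mass \emph{heavy} and the other \emph{light}. Ties are broken arbitrarily. Start from an interval $I$ of length $1/N=2^{-k}$ and pass $k$ times to the heavy half. This gives a partition
\[
I=J_1(I)\cup\dots\cup J_k(I)\cup H(I),
\]
where $J_j(I)$ is light, $|J_j(I)|=2^{-j}/N$ and $|H(I)|=N^{-2}$.

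By \eqref{single}, the pieces $H(I)$ contribute at most a constant times
\[
\sum_NN^{s_n-\sigma}\Bigl(\sum_Im_{N,I}^q\Bigr)^{1/q}\lesssim\sum_NN^{s_n-\sigma}\|f_N\|_2\lesssim\mathcal B_q .
\]

For the other pieces, fix $j\ge1$ and an integer $i\ge-C$. Let $\mathcal I_{ij}$ consist of the pairs $(N,I)$ with $2^{-i-1}<\|\mu_{J_j(I)}\|\le2^{-i}$. Distinct pairs give distinct intervals $J_j(I)$. A light interval strictly inside another dyadic interval has at most half its mass. Hence the intervals $J_j(I)$, $(N,I)\in\mathcal I_{ij}$, are pairwise disjoint. H\"older's inequality and \eqref{single} now give
\begin{align*}
\Bigl\|\sum_{\mathcal I_{ij}}|u_N^+|1_{J_j(I)}\Bigr\|_{L^q(\mu)}
&=\Bigl(\sum_{\mathcal I_{ij}}\|u_N^+\|^q_{L^q(\mu_{J_j(I)})}\Bigr)^{1/q}\\
&\lesssim2^{-i(1/q-1/p)}\,2^{-j\sigma}\,\mathcal B_q .
\end{align*}
Summing in $i$ and $j$ proves \eqref{plus}.

\medskip
\noindent\textbf{Step 3: summation of the $u_N^-$.}
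Here we use Lemma \ref{weighted} with $q=2$ and $\Lambda=2$. Fix an integer $M\ge\max\{2,1/(\alpha\kappa)\}$. On $[0,N^{-M})$ we have $R=2$, and $A\lesssim1$ by \eqref{growth}. These times contribute $O(\sum_N\|f_N\|_2)$, which is acceptable.

The rest of $[0,T_N)$ is covered by $O(\log 2N)$ intervals $J_T=[T,2T)$, with $T$ dyadic and $N^{-M}\le T<T_N$. Put $\rho=N^2T$, so that $\rho\le N^{1-\eta/2}$.

If $\rho\le1$, then \eqref{growth} gives $A\lesssim1+\rho^\kappa N^{2s'}$, and
\[
\|u_N\|^2_{L^2(\mu_{J_T})}\lesssim(1+\rho^\kappa N^{2s'})\|f_N\|_2^2 .
\]
If $\rho\ge1$, then \eqref{A} gives $A\lesssim1+\rho^{\kappa-1}N^{2s'}$, and
\[
\|u_N\|^2_{L^2(\mu_{J_T})}\lesssim\log(2\rho)\bigl(\rho^{2s_n}+\rho^{\kappa-\frac1{n+1}}N^{2s'}\bigr)\|f_N\|_2^2 .
\]
The first term in the bracket is at most $N^{2s_n-\eta s_n}$. If $\kappa<\frac1{n+1}$, the second decays like a power of $\rho$. Otherwise it is at most $N^{2s_n-\eta}$, because $\rho\le N$ and $2s'=1-\kappa-\eta$. In all cases,
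\begin{equation}\label{early}
\|u_N\|_{L^2(\mu_{J_T})}\lesssim\bigl(\min\{\rho,\rho^{-1}\}^cN^{s'}+N^{s_n-c}\bigr)\|f_N\|_2 .
\end{equation}
The intervals $J_T$ are disjoint. So we sum \eqref{early} in $N$ and take the $\ell^2$ norm in $T$. Schur's test for the first term and the triangle inequality for the second give
\[
\Bigl\|\sum_N|u_N^-|\Bigr\|_{L^2(\mu)}\lesssim\|f\|_{H^{s'}}+\sum_NN^{s_n-c}\log(2N)\|f_N\|_2\lesssim\|f\|_{H^{s^*}}.
\]
Together with \eqref{plus} for $q=2$, this proves \eqref{maximal}.

If $s'<s_n$, the same estimates give $\|u_N^-\|_{L^2(\mu)}\lesssim N^{s_n-c}\|f_N\|_2$. We also have $\|u_N\|_\infty\lesssim N^{n/2}\|f_N\|_2$. So a power gain remains in $L^q(\mu)$ when $q>2$ is close to $2$, and \eqref{plus} gives the estimate in (2).

Finally, apply these estimates to the tails of the series. They show that
\[
\sup_{0\le t<1}\sum_{N>N_0}|u_N(\gamma(x,t),t)|
\]
decreases to $0$ for almost every $x$ as $N_0\to\infty$. For such $x$ the series converges uniformly in $t$. Its sum is therefore continuous at $t=0$, where it equals $f(x)$ almost everywhere. This proves (1) and (2).

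\subsection{Necessity}

We use the maximal principle in the following form.

\begin{lemma}\label{nik}
Let $\Omega\subset\R^n\times(0,1)$ and $s\ge0$. Suppose that for every $f\in H^s$, and every sequence $(y_k,t_k)\in\Omega$ with $t_k\to0$, the sequence $e^{it_k\Delta}f(x+y_k)$ is bounded for almost every $x$. Then there is $\tau\in(0,1)$ such that
\[
\mathcal Mf(x)=\sup_{(y,t)\in\Omega,\ t<\tau}|e^{it\Delta}f(x+y)|
\]
satisfies
\begin{equation}\label{weak}
\lambda^2|\{x\in B:\mathcal Mf(x)>\lambda\}|\lesssim\|f\|_{H^s}^2
\end{equation}
for every unit ball $B$ and every $f$ with bounded frequencies. If $\supp\hat f\subset B(0,CN)$, the same holds for $\mathcal M^*f(x)=\sup_{|h|\le C/N}\mathcal Mf(x+h)$.
\end{lemma}

\begin{proof}
By translation invariance we may take $B=B(0,1)$. Suppose that there is no such $\tau$. Then, for each $j\ge2$, inequality \eqref{weak} fails with $\tau=1/j$ and constant $j$. By continuity, it already fails for the supremum over a finite subset of $\Omega\cap\{t<1/j\}$. Together these finite sets form a sequence with $t_k\to0$.

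The maximal function of this sequence is finite almost everywhere for each $f\in H^s$. By Banach's principle and Nikishin's theorem \cite{N}, it satisfies \eqref{weak} on some set $F\subset B$ of positive measure. The same then holds on $F+y$ for every $y$. Averaging over $y\in B(0,2)$ gives \eqref{weak} on $B$, a contradiction.

The last assertion follows from \eqref{lc}, since $L^{2,\infty}$ is normable.
\end{proof}

We now prove (3). The condition $s\ge s_n$ is necessary for $\gamma(x,t)=x$ by \cite{B}. Suppose that $s'>s_n$.

The hypothesis forces $\alpha>1/2$. So there is $\Gamma:[0,1]\to\R^2\subset\R^n$ with $\Gamma(0)=0$ and $|\Gamma(a)-\Gamma(b)|\sim|a-b|^\alpha$. For $\alpha=1$ take a segment, and for $\alpha<1$ take the von Koch curve with four pieces of ratio $4^{-\alpha}$. Let $\gamma(x,t)=x+\Gamma(t^\kappa)$.

If $\hat f=1_{B(0,N)}$, then $|e^{it\Delta}f(0)|\gtrsim N^n$ for $0<t\le cN^{-2}$. During this time $\Gamma(t^\kappa)$ visits $\gtrsim N^{2s'}$ points that are $1/N$-separated. So $\mathcal M^*f\gtrsim N^n$ on a set of measure $\gtrsim N^{2s'-n}$. If convergence holds in $H^s$, Lemma \ref{nik} gives $N^{n+2s'}\lesssim N^{n+2s}$. Hence $s\ge s'$. \hfill$\Box$

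\section{Proof of Theorem \ref{fail}}\label{example}

We use a sparser version of the example in \cite{B,LuR}, with a random Galilean boost. Fix an integer $k\ge1$. Let $N$ be an integer so large that
\[
D=(kN^{1/2})^{1/(n+1)}
\]
satisfies $k\le D\le N^{1/4}$. In this section the constants are independent of $k$ and $N$. Let $\hat g=1_G$, where
\[
G=[0,N^{-1/2}]\times\bigcup_{l\in\Z^{n-1},\ |l|\le D}\bigl(l/D+[0,1/N]^{n-1}\bigr).
\]
Let $X$ be the set of points $z=(y_1,\bar y,b)$ in $\Z\times2\pi D\Z^{n-1}\times2\pi D^2\Z$ with
\[
|y_1|\le cN^{1/2},\qquad|\bar y|\le cN,\qquad0<b\le cN .
\]
Then $\#X\sim N^n/k$ and $|G|\sim k^{\frac{n-1}{n+1}}N^{2s_n-n}$. Within distance $c$ of $X$, the phase $x\cdot\xi-t|\xi|^2$ lies in $2\pi\Z+O(c)$ for all $\xi\in G$. So $|e^{it\Delta}g|\gtrsim|G|$ there.

For $v\in[1,2]^n$ put $f_v(x)=e^{-iNv\cdot x/2}g(Nx)$. By \eqref{gal}, there are $c_1>0$ and $\lambda\sim|G|$ such that
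\begin{equation}\label{large}
|e^{it\Delta}f_v(\pi_vz/N)|>\lambda\qquad\text{if }z=(y,b)\in X,\ |N^2t-b|\le c_1 .
\end{equation}
Moreover $\|f_v\|_2^2\sim N^{-n}|G|$, and so
\begin{equation}\label{gain}
\lambda^2\sim k^{\frac{n-1}{n+1}}N^{2s_n}\|f_v\|_2^2\gtrsim k^{\frac{n-1}{n+1}}\|f_v\|^2_{H^{s_n}}.
\end{equation}

Choose $v$ uniformly in $[1,2]^n$. Fix $z\in X$, $\rho\ge1$ and $a\in\R^n$ with $a_1=0$. We claim that
\begin{equation}\label{count}
\mathbb E\,\#\{z'\in X:\ b'\ne b,\ |\pi_vz'-\pi_vz-a|\le\rho\}\lesssim\rho^n/k .
\end{equation}
The first coordinate forces $|b'-b|\le N^{1/2}+\rho$. This leaves $O((N^{1/2}+\rho)/D^2)$ values of $b'\ne b$, and $O(\min\{\rho,N^{1/2}\})$ values of $y_1'$ for each. The last $n-1$ coordinates of $(b'-b)v$ are uniform in a cube of side at least $2\pi D$. So the expected number of choices of $\bar y'$ is $O((\rho/D)^{n-1})$. The product is $O(\rho^nN^{1/2}D^{-n-1})$, which proves \eqref{count}.

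If $\rho\ge N^{1/2}$, the points with $b'=b$ add only $O(N^{1/2}(\rho/D)^{n-1})$, which is $O(\rho^n/k)$. For such $\rho$ the restriction $b'\ne b$ may therefore be dropped.

We shall use the following consequence of the Cauchy--Schwarz inequality. If a list of $W$ points has $O(W)$ pairs at distance at most $2$, then the unit balls about these points cover a set of measure $\gtrsim W$.

\medskip
\noindent\textbf{Proof of (1).}
Fix an integer $K\ge1/c_1$. Choose integers $N_k$ increasing so fast that the intervals $I_k=[1/N_k,2/N_k]$ are disjoint and $\omega(h)\ge k\sqrt{\pi Kh}$ for $0<h\le1/N_k$. Put
\[
\phi(t)=\frac k{N_k}\sin^2(\pi KN_k^2t)\quad\text{on }I_k,\qquad\phi=0\quad\text{elsewhere}.
\]
On $I_k$ we have $|\phi(t)-\phi(t')|\le k\sqrt{\pi K|t-t'|}$. Also $\phi\ge0$, and $\phi$ vanishes at the endpoints of each $I_k$. So $\phi$ has modulus of continuity at most $\omega$.

Suppose that convergence holds in $H^{s_n}$. Let $k$ be large, $N=N_k$ and $f=e^{-i\Delta/N}f_v$. On every subinterval of $I_k$ of length $c_1N^{-2}$, the function $N\phi$ takes all values in $[0,k]$. By \eqref{large}, $\mathcal Mf(x)>\lambda$ whenever $Nx$ is one of the points
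\[
\pi_vz-ie_n,\qquad z\in X,\quad i=0,1,\dots,k-1 .
\]
This list has $\sim N^n$ entries.

Each entry has $O(1)$ others within distance $2$ on average. For those with $b'\ne b$, apply \eqref{count} to the $O(k)$ possible shifts $a=(i'-i)e_n$. For those with $b'=b$, the inequality $k\le D$ forces $\bar y'=\bar y$, $|i-i'|\le2$ and $|y_1-y_1'|\le2$.

So for some $v$ we have $\mathcal M^*f>\lambda$ on a subset of a fixed ball of measure $\gtrsim1$. For large $k$ this contradicts Lemma \ref{nik} and \eqref{gain}.

\medskip
\noindent\textbf{Proof of (2).}
If $\Theta$ is finite, apply Theorem \ref{main} to each line. Suppose that $\Theta$ is infinite and that \eqref{nontang} holds in $H^{s_n}$. Let $\tau$ be given by Lemma \ref{nik}. Choose distinct points $\theta_1,\dots,\theta_k\in\Theta$, and take $N$ so large that they are $N^{-1/2}$-separated.

Choose $O\in O(n)$ and $t_0\in[\tau/4,\tau/2]$ uniformly and independently of $v$. Define $f$ by
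\[
e^{it\Delta}f(x)=e^{i(t-t_0)\Delta}f_v(O^{-1}x).
\]
For $0\le t-t_0\le1/N$ we have $t\theta_i=t_0\theta_i+O(1/N)$. So \eqref{large} gives $\mathcal M^*f(x)>\lambda$ whenever $Nx$ is within distance $1$ of one of the points
\[
O\pi_vz-Nt_0\theta_i,\qquad z\in X,\quad1\le i\le k .
\]

Fix one entry of this list. By \eqref{count}, on average $O(1)$ entries with the same $i$ lie within distance $2$ of it. For $i'\ne i$, put $\rho=N|\theta_i-\theta_{i'}|\ge N^{1/2}$. The random vector $Nt_0O^{-1}(\theta_i-\theta_{i'})$ has length at most $\rho$ and density $O_\tau(\rho^{-n})$. So the expected number of close entries with index $i'$ is $O_\tau(\rho^{-n}\cdot\rho^n/k)$.

Summing over $i'$ gives $O_\tau(1)$. As in (1), this contradicts Lemma \ref{nik} and \eqref{gain} for large $k$. \hfill$\Box$

\section{Proof of Theorem \ref{rate}}

\noindent\textbf{Sufficiency.} We prove that
\begin{equation}\label{ratemax}
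\Bigl\|\sup_{0<t<1}t^{-\delta}\sum_N|u_N(\gamma(x,t),t)-f_N(x)|\Bigr\|_{L^2(B)}\lesssim\|f\|_{H^{s_n+\delta}} .
\end{equation}
Each difference in the sum is $O_N(t^\alpha)=o(t^\delta)$. So the theorem follows on applying \eqref{ratemax} to the tails of the series.

For $t\le N^{-2}$ we have $|\gamma(x,t)-x|\lesssim t^{1/2}\le1/N$. The mean value theorem, applied to the kernel, gives
\[
t^{-\delta}|u_N(\gamma(x,t),t)-f_N(x)|\lesssim Nt^{1/2-\delta}|f_N|*w_N(x)\le N^{2\delta}|f_N|*w_N(x).
\]
For $t\ge N^{-2}$ we have $t^{-\delta}|f_N|\le N^{2\delta}|f_N|$. Both contributions can be summed in $N$, because $2\delta<s_n+\delta$.

It remains to estimate $t^{-\delta}|u_N|$ for $t\ge N^{-2}$, with respect to the measure $\mu$ of Section 2. For $t\ge1/N$, use $t^{-\delta}\le N^\delta$ and apply \eqref{plus} to the functions $N^\delta f_N$.

Now let $N^{-2}\le T<1/N$ be dyadic. Since $\kappa=1$, the choice $\Lambda=2N^{\eta/2}$ gives $A,L\lesssim1$ on $[T,2T)$, whatever $T$ is. By Lemma \ref{weighted},
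\[
\|t^{-\delta}u_N\|_{L^2(\mu_{[T,2T)})}\lesssim(NT)^{s_n-\delta}N^{s_n+\delta}\|f_N\|_2 .
\]
Sum in $N$ and take the $\ell^2$ norm in $T$. Schur's test gives \eqref{ratemax}.

\medskip
\noindent\textbf{Necessity.} The proof of Lemma \ref{nik} applies unchanged to the translation-invariant operators $t^{-\delta}(e^{it\Delta}-\mathrm{Id})$. Take $k=1$ in Section \ref{example}. By \eqref{large}--\eqref{count} there is $v$ such that
\[
\sup_{0<t\le1/N}|e^{it\Delta}f_v|\gtrsim N^{s_n}\|f_v\|_2
\]
on a set of measure $\gtrsim1$, namely the $c/N$-neighbourhood of $\pi_vX/N$. By Chebyshev's inequality, $|f_v|$ is less than half of this lower bound outside a set of measure $O(N^{-2s_n})$. The weak type estimate therefore gives $N^{s_n+\delta}\lesssim N^s$. \hfill$\Box$

\section{Proof of Theorem \ref{family}}

\subsection{Sufficiency}

Let $m=n-\beta$ and $\varepsilon>0$. Choose measurable functions $t(x)$ and $\theta(x)$ on $B(0,1)$. Let $\mu$ be the image of Lebesgue measure under $x\mapsto(\gamma(x,t(x),\theta(x)),t(x))$. Cover $\Theta$ by $O(r^{-\beta-\varepsilon})$ balls of radius $r$, and argue as for \eqref{growth}. This gives
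\begin{equation}\label{frost}
\mu(B(y,r)\times J)\lesssim N^\varepsilon r^m\qquad\text{for }1/N\le r\lesssim1,\ |J|\le r/N ,
\end{equation}
because $r/N\le r^2$.

By Lemma \ref{time}, it suffices to prove that
\begin{equation}\label{famgoal}
\int|e^{it\Delta}g|^2\,d\mu_I\lesssim N^{2S(m)+3\varepsilon}\|g\|_2^2
\end{equation}
when $|I|=1/N$ and $\supp\hat g\subset B(0,4N)$. The frequencies can then be summed by the triangle inequality, and convergence follows as in Section 2. Translating in time, we take $I=[0,1/N)$.

Choose $v$ uniformly in $B(0,N)$. If $z-z'=(a,b)$, then
\[
\mathbb P\{|\pi_vz-\pi_vz'|\le r\}\lesssim\Bigl(\frac r{r+|a|+N|b|}\Bigr)^n .
\]
Since $m\le n$, a dyadic decomposition and \eqref{frost} give
\[
\mathbb E\,\mu_I\{z':|\pi_vz-\pi_vz'|\le r\}\lesssim N^\varepsilon r^m\log N .
\]
Call $z$ \emph{good for $v$} if this mass is at most $N^{2\varepsilon}r^m$ for all dyadic $r$ with $1/N\le r\lesssim1$. For large $N$, Markov's inequality shows that each $z$ is good with probability at least $1/2$. Let $\mu^v$ be the restriction of $\mu_I$ to the good points. Then $\mu_I\le2\,\mathbb E\mu^v$.

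The image $\nu^v$ of $\mu^v$ under $\pi_v$ lies in a fixed ball, and satisfies $\nu^v(B(y,r))\lesssim N^{2\varepsilon}r^m$ for $r\ge1/N$. Moreover
\[
\int|e^{it\Delta}g|^2\,d\mu^v\le\int\sup_{t\in I}|e^{it\Delta}g(y+tv)|^2\,d\nu^v(y).
\]
By \eqref{lc}, we may replace $\nu^v$ by a summable combination of translates of $\nu^v*N^n1_{[0,1/N]^n}$. That measure satisfies the growth bound at all radii. Now \eqref{gal} and the definition of $S(m)$ give \eqref{famgoal}.

\subsection{Necessity}

Suppose that \eqref{nontang} holds on $H^s$, and let $\tau$ be given by Lemma \ref{nik}.

First take $\hat f=e^{it_0|\xi|^2}1_{B(0,N)}$ with $t_0=\tau/2$. Then $\mathcal M^*f\gtrsim N^n$ on the $1/N$-neighbourhood of $-t_0\Theta$. By \eqref{weak}, this neighbourhood has measure $O(N^{2s-n})$. Hence $s\ge\beta/2$.

Next let $d=\dim_H\Theta$, $m=n-d$ and $\varepsilon>0$. By Frostman's lemma, $\Theta$ carries a probability measure $\vartheta$ with $\vartheta(B(\theta,r))\lesssim r^{d-\varepsilon}$ for $r\lesssim1$. Let $\nu$ be as in the definition of $S(m)$. Let $\supp\hat g\subset B(0,4N)$ with $N$ large, and let $E$ be a compact subset of
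\[
\Bigl\{y\in B(0,1):\ \sup_{0\le t\le1/N}|e^{it\Delta}g(y)|>\lambda\Bigr\}.
\]
For $O\in O(n)$ and $t_0\in[\tau/4,\tau/2]$, define $f$ by $e^{it\Delta}f(x)=e^{i(t-t_0)\Delta}g(O^{-1}x)$. Then $\mathcal M^*f>\lambda$ on the set $F=OE-t_0\Theta+B(0,1/N)$. So
\begin{equation}\label{F}
\lambda^2|F|\lesssim N^{2s}\|g\|_2^2 .
\end{equation}

We bound $|F|$ from below by choosing $O$ and $t_0$ uniformly at random, as in the intersection theorems of \cite{Ma}. Suppose that $\max\{|\theta-\theta'|,1/N\}\sim r$. The event
\[
|O(y-y')-t_0(\theta-\theta')|\le2/N
\]
requires $|y-y'|\lesssim r$, and has probability $O_\tau((Nr)^{-n})$. So the expected $(\nu|_E\times\vartheta)^2$-measure of such quadruples is at most a constant times
\[
\sum_{\substack{r\text{ dyadic}\\1/N\le r\lesssim1}}(Nr)^{-n}r^mr^{d-\varepsilon}\,\nu(E)\lesssim N^{-n+\varepsilon}\nu(E).
\]
As in Lemma \ref{proj}, the Cauchy--Schwarz inequality gives $|F|\gtrsim N^{-\varepsilon}\nu(E)$ for some $O$ and $t_0$. By \eqref{F},
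\[
\lambda^2\nu(E)\lesssim N^{2s+\varepsilon}\|g\|_2^2 .
\]
The measure $\nu$ has mass at most $1$, and $|e^{it\Delta}g|\lesssim N^{n/2}\|g\|_2$. So this weak estimate implies the strong one, with a further factor $\log N$. Lemma \ref{time} and summation in $N$ give $S(m)\le s$. \hfill$\Box$

\end{document}
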